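\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cl}[thm]{Claim}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\efp}{EF1$^+$}
\newcommand{\efm}{EF1$_-$}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{EF1 with Fewer than $n$ Unallocated Items\\ for Arbitrary Identical Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ agents share a utility function over the subsets of a set of indivisible items. The function is arbitrary, so the same item may be a good in one bundle and a chore in another. B\'erczi et al.\ asked in 2020 whether such an instance always has an allocation that is envy-free up to one item (EF1). So far this is known only for special cases, while the general results need two deletions to remove an envy.

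We prove that, for every $n$ and every common utility function, there is an EF1 allocation that leaves at most $n-1$ items unallocated, however many items there are. The allocation is \emph{one-sided}: either every envy is removed by a deletion from the envied bundle, or every envy is removed by a deletion from the envious agent's bundle. For one-sided allocations the bound is optimal up to an additive $2$, as we give instances in which $n-3$ items must stay unallocated. We also obtain balanced EF1 allocations with at most $2n-2$ unallocated items, which is optimal up to a constant factor. The main tool is a Kneser-type theorem with a real threshold. Whether all items can always be allocated remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

We wish to divide a set $S$ of $m$ indivisible items among a set $N$ of $n$ agents. An allocation is envy-free if no agent prefers the bundle of another agent to her own. As this is usually impossible, the standard requirement is envy-freeness up to one item (EF1): whenever an agent envies another, deleting a single item from one of their two bundles should end the envy. EF1 allocations exist when all items are goods~\cite{LMMS04,Bud11}, and more generally when each agent can classify each item, once and for all, as a good or a chore~\cite{BSV21}.

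Many utility functions admit no such classification. A further worker helps a small team and slows down a large one, and a further vertex may raise or lower the density of a subgraph. B\'erczi et al.~\cite{Ber20} proved that two agents with arbitrary utilities always have an EF1 allocation. For more agents they singled out the case of a common utility function, and asked whether an EF1 allocation always exists there.

The following instance with two agents and a common additive utility shows the difficulty.
\[
\begin{array}{c||c|c}
 & a & b\\ \hline
\text{utility} & +1 & -1
\end{array}
\]
If each agent receives one item, then both bundles are one deletion away from utility $0$. Still, the allocation is not EF1, because one bundle reaches $0$ from above and the other from below, so two deletions are needed. Here the conflict is resolved by putting $a$ and $b$ together. For an arbitrary function, the direction in which an item moves the utility depends on the whole bundle, and no such pairing is available. Recent topological arguments bring all bundles within one deletion of a common level~\cite{DI26,CRDS26}, but they do not control the side from which that level is reached.

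We show that the level and the side can be controlled simultaneously, for any number of agents, at the cost of fewer than one unallocated item per agent. We also show that this cost is essentially unavoidable if all bundles are to use the same side.

\subsection{Previous Work}

Table~\ref{tab:res} summarizes the results for identical utilities.

\paragraph{EF1 allocations.}
Aziz et al.~\cite{ACIW22} extended EF1 to mixtures of goods and chores and settled the additive case. Bhaskar, Sricharan and Vaish~\cite{BSV21} handled doubly monotone utilities. Besides their theorem for two agents, B\'erczi et al.~\cite{Ber20} treated $\{0,1\}$-valued utilities and identical $\{0,-1\}$-valued utilities. Bhaskar et al.~\cite{BKPR24} proved existence for identical trilean utilities and studied separable single-peaked ones, and Shah and Verma~\cite{SV26} covered all two-valued utilities. The results of Hosseini et al.~\cite{HHSY25} on equitability give EF1 allocations for a common utility that is non-negative, or non-positive, or subadditive with $u(S)\ge0$.

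\paragraph{Two deletions.}
The weaker notion EF[1,1] permits one deletion from \emph{each} of the two bundles. Bil\`o, Loebl and Vinci~\cite{BLV25} achieved it for non-negative and for non-positive utilities. Dupr\'e la Tour and Igarashi~\cite{DI26} achieved it for arbitrary utilities if these are identical or if $n$ is a prime power. Cookson, de Raaij, Dupr\'e la Tour and Shah~\cite{CRDS26} showed that in both cases the allocation can also be balanced. Their paper is the closest to ours.\footnote{We compare with the main text of~\cite{CRDS26}. That paper also points to a separate addendum, which we have not examined.} Note that discarding the deleted items of an EF[1,1] allocation need not produce an EF1 allocation: the shortened bundles need not have equal utility, and nothing is known about deletions from them.

\paragraph{Unallocated items.}
Leaving a few items unallocated is an established relaxation in the study of envy-freeness up to any good (EFX)~\cite{CGH19}. For monotone utilities over goods, Chaudhury et al.~\cite{CKMS21} proved that EFX can be attained with at most $n-1$ unallocated goods. Their bound depends on monotonicity. Their procedure hands out items only when this makes somebody better off, so in an instance of chores it would allocate nothing.

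\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|l|}
\hline
Common utility function & Guarantee & Unallocated items & Reference\\ \hline\hline
Arbitrary, $n=2$ & EF1 & $0$ & \cite{Ber20}\\
Doubly monotone & EF1 & $0$ & \cite{BSV21}\\
Trilean & EF1 & $0$ & \cite{BKPR24}\\
Non-negative or non-positive & EF1 & $0$ & \cite{HHSY25}\\
Arbitrary & balanced EF[1,1] & $0$ & \cite{CRDS26}\\ \hline
\textbf{Arbitrary} & \textbf{one-sided EF1} & $\le n-1$ & Theorem~\ref{thm:main}\\
\textbf{Arbitrary} & \textbf{balanced one-sided EF1} & $\le 2n-2$ & Theorem~\ref{thm:balanced}\\
\textbf{Worst case} & \textbf{one-sided EF1} & $\ge n-3$ & Theorem~\ref{thm:lower}\\
\textbf{Arbitrary, $m\le n$} & \textbf{one-sided EF1} & $0$ & Theorem~\ref{thm:few}\\ \hline
\end{tabular}
\caption{Guarantees for identical utilities. The bold rows are proved here.}
\label{tab:res}
\end{table}

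\subsection{Our Results}

We call an EF1 allocation \emph{one-sided} if all envies can be removed by deletions from the envied bundles, or all envies can be removed by deletions from the envious agents' bundles. In other words, it satisfies the classical definition for goods or the classical definition for chores. Our main result makes no assumption on the number of agents or on the common utility function.

\begin{restatable}{thm}{thmmain}\label{thm:main}
For any number $n$ of agents with identical utilities, not necessarily monotone or additive, there is a one-sided EF1 allocation that leaves at most $n-1$ items unallocated.
\end{restatable}

We are not aware of an earlier bound that holds for every $n$ and is independent of $m$. One agent may also deviate from the common utility.

\begin{restatable}{cor}{cordeviate}\label{cor:deviate}
If all agents but one have the same utility function, then there is a one-sided EF1 allocation that leaves at most $n-1$ items unallocated.
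\end{restatable}

An allocation is \emph{balanced} if the sizes of any two bundles differ by at most one. Balanced EF1 allocations may have to omit $\lfloor n/2\rfloor$ items even for an additive utility (Remark~\ref{rem:balanced}). A linear number of omissions suffices for every utility.

\begin{restatable}{thm}{thmbalanced}\label{thm:balanced}
For any number $n$ of agents with identical utilities, there is a balanced one-sided EF1 allocation that leaves at most $2n-2$ items unallocated.
\end{restatable}

The bound of Theorem~\ref{thm:main} cannot be lowered by more than two.

\begin{restatable}{thm}{thmlower}\label{thm:lower}
For every $n\ge4$, there is an instance with $n$ agents and identical utilities in which every one-sided EF1 allocation leaves at least $n-3$ items unallocated.
\end{restatable}

Finally, Theorem~\ref{thm:main} says little when there are few items. In that range nothing has to be omitted.

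\begin{restatable}{thm}{thmfew}\label{thm:few}
If the utilities are identical and $m\le n$, then there is a complete one-sided EF1 allocation.
\end{restatable}

The question of~\cite{Ber20} concerns complete allocations, and we do not settle it. Theorem~\ref{thm:main} answers it affirmatively up to $n-1$ items. Theorem~\ref{thm:lower} shows that even reducing this number to $n-4$ requires allocations that use both kinds of deletion. Our proof of Theorem~\ref{thm:main} does not give a polynomial-time algorithm.

\subsection{Techniques: Old and New}

\paragraph{Levels and colors.}
Fix a level $\theta$, and consider a $k$-element bundle from which one deletion gives utility at most $\theta$ and another gives utility at least $\theta$. Color the bundle according to whether its own utility is above or below $\theta$. A family of such bundles with the same level and the same color is a one-sided EF1 allocation. Finding disjoint sets of one color is the subject of the Alon--Frankl--Lov\'asz theorem~\cite{AFL86}, and finding a common level is the subject of~\cite{CRDS26}. The two theorems cannot be applied one after the other, since the coloring depends on the unknown level. We prove a single statement that provides both (Theorem~\ref{thm:kneser}). With one color, it is essentially the statement behind the theorem for identical utilities in~\cite{CRDS26}.

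\paragraph{Induction over prime factors.}
We use the configuration space of~\cite{AFL86}, and we multiply the number of agents by one prime at a time. Akopyan, Avvakumov and Karasev~\cite{AAK18} introduced such an induction for equipartitions of convex bodies. Its key idea is to replace the set of solutions by a function whose sign can change only at a solution. Cookson et al.~\cite{CRDS26} adapted this idea to indivisible items, and we follow their outline.

The new step is to carry the colors through the induction. We record the state of a set of items in a finite poset, with two signs at the bottom and the non-empty sets of colors above them. The $p$-tuples of states without a common color form a poset of small dimension, in which the cyclic shift fixes exactly two points. These two points provide the signs for the next stage. The chain-level argument that separates them is of the classical kind used in Smith theory and for Dold's theorem~\cite{Dold83}. We include all proofs, using only basic simplicial homology.

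\subsection{Other Related Work}

The stronger notion EFX fails for two agents with a common non-monotone utility~\cite{Ber20}. For non-identical utilities, it is now known to fail for monotone goods~\cite{Akr26} and for additive chores~\cite{HT26}. For a divisible resource, Avvakumov and Karasev~\cite{AK23} proved that a segment can be cut into any number of pieces of equal value under a common continuous utility of arbitrary sign.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic Notation}

We write $[n]=\{1,\dots,n\}$, and $X+s$ and $X-s$ for $X\cup\{s\}$ and $X\setminus\{s\}$. A \emph{$k$-set} is a subset of $S$ with $k$ elements. Agent $i$ has a utility function $u_i:2^S\to\bR$ with $u_i(\emptyset)=0$. When the utilities are identical, we write $u$ for the common function.

An \emph{allocation} $\pi$ assigns pairwise disjoint, possibly empty bundles $\pi(i)\subseteq S$ to the agents. Items that lie in no bundle are \emph{unallocated}, and $\pi$ is \emph{complete} if there are none. Agent $i$ \emph{envies} agent $j$ if $u_i(\pi(i))<u_i(\pi(j))$.

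\subsection{One-sided Fairness}

We use the notation of~\cite{SV26} for the following conditions. Each is required for every pair $i,j$ such that $i$ envies $j$.
\begin{description}
\item[(EF1)] $u_i(\pi(i)-s)\ge u_i(\pi(j)-s)$ for some $s\in\pi(i)\cup\pi(j)$.
\item[(\efp)] $u_i(\pi(i))\ge u_i(\pi(j)-s)$ for some $s\in\pi(j)$.
\item[(\efm)] $u_i(\pi(i)-s)\ge u_i(\pi(j))$ for some $s\in\pi(i)$.
\end{description}
An allocation is \emph{one-sided EF1} if it is \efp\ or \efm. Either property implies EF1.

Let $\theta\in\bR$. A set $X$ is \emph{rising at $\theta$} if $u(X)=\theta$, or if $u(X-s)\le\theta\le u(X)$ for some $s\in X$. It is \emph{falling at $\theta$} if $u(X)=\theta$, or if $u(X-s)\ge\theta\ge u(X)$ for some $s\in X$. The next observation appears, in terms of lower witnesses, in~\cite{HHSY25}.

\begin{lem}\label{lem:level}
Let the utilities be identical. If all bundles of $\pi$ are rising at $\theta$, then $\pi$ is \efp. If all bundles are falling at $\theta$, then $\pi$ is \efm.
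\end{lem}
\begin{proof}
Suppose that all bundles are rising and $i$ envies $j$. Then $u(\pi(j))>u(\pi(i))\ge\theta$, so some $s\in\pi(j)$ has $u(\pi(j)-s)\le\theta\le u(\pi(i))$. The falling case is symmetric.
\end{proof}

\subsection{Chains in Posets}

Fix a prime $p$. For a finite poset $P$, let $C_j(P)$ be the $\bF_p$-vector space whose basis is the set of chains $x_0<\dots<x_j$, with the usual boundary operator $\partial$. We call $P$ \emph{$d$-acyclic} if it is non-empty and its reduced homology vanishes in degrees $0,\dots,d$. Thus $(-1)$-acyclic just means non-empty.

An order-preserving map $\Psi:P\to P'$ induces a chain map, also denoted by $\Psi$, where sequences with a repeated element are read as zero. If two order-preserving maps satisfy $\Psi(x)\le\Psi'(x)$ for all $x$, then their chain maps are homotopic through the prism operator
\begin{equation}\label{eq:prism}
(x_0,\dots,x_j)\ \longmapsto\ \sum_{i=0}^j(-1)^i\bigl(\Psi(x_0),\dots,\Psi(x_i),\Psi'(x_i),\dots,\Psi'(x_j)\bigr).
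\end{equation}
If a group acts on both posets and both maps commute with the action, then so does~\eqref{eq:prism}.

\section{A Kneser-type Theorem with a Threshold}\label{sec:kneser}

Throughout this section we fix integers $k\ge2$ and $c\ge1$, and a real function $v$ on the $(k-1)$-sets. For every $k$-set $X$, let
\[
J(X)=\Bigl[\,\min_{s\in X}v(X-s),\ \max_{s\in X}v(X-s)\,\Bigr],
\]
and suppose that we are given closed, possibly empty sets $J_1(X),\dots,J_c(X)$ whose union is $J(X)$. We refer to the elements of $[c]$ as \emph{colors}. A set $X$ is \emph{$(\theta,\gamma)$-good} if
\begin{itemize}
\item $|X|=k-1$ and $v(X)=\theta$, or
\item $|X|=k$ and $\theta\in J_\gamma(X)$.
\end{itemize}

\begin{thm}\label{thm:kneser}
If $|S|\ge n(k-1)+c(n-1)$, then there are $\theta\in\bR$, a color $\gamma$, and $n$ pairwise disjoint $(\theta,\gamma)$-good sets.
\end{thm}

We first prove two lemmas on posets, and then carry out the induction.

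\subsection{Tuples of Disjoint Sets}

For a finite set $U$ and integers $r_1,\dots,r_p\ge0$, let $\cP(U;r_1,\dots,r_p)$ be the poset of tuples $(U_1,\dots,U_p)$ of pairwise disjoint subsets of $U$ with $|U_i|\ge r_i$, ordered by coordinatewise inclusion. The following is a poset version of the connectivity bound in~\cite{AFL86}.

\begin{lem}\label{lem:acyclic}
If $e=|U|-\sum_i r_i\ge0$, then $\cP=\cP(U;r_1,\dots,r_p)$ is $(e-1)$-acyclic.
\end{lem}
\begin{proof}
We use induction on $|U|$. The poset is non-empty, which settles the case $e=0$. If all $r_i$ are zero, then it has a least element, and all its reduced homology vanishes. So assume that $e\ge1$ and, after renumbering, $r_1\ge1$.

Choose $x\in U$. Let $\cP_0$ consist of the tuples that do not use $x$. For $i\in[p]$, let $\cP_i$ consist of $\cP_0$ and the tuples with $x\in U_i$. By induction, $\cP_0=\cP(U-x;r_1,\dots,r_p)$ is $(e-2)$-acyclic. We claim that for every $i\in[p]$,
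\begin{equation}\label{eq:relative}
H_j(\cP_i,\cP_0)=0\qquad\text{for all }j\le e-1.
\end{equation}

If $r_i=0$, then deleting $x$ is an order-preserving retraction of $\cP_i$ onto $\cP_0$ that lies below the identity. Hence the relative homology vanishes in all degrees. If $r_i\ge1$, then adding $x$ to $U_i$ is an order-preserving retraction of $\cP_i$ that lies above the identity. Its image is isomorphic to $\cP(U-x;r_1,\dots,r_i-1,\dots,r_p)$, so $\cP_i$ is $(e-1)$-acyclic by induction. The exact sequence of the pair then gives~\eqref{eq:relative}.

The subposets $\cP_1,\dots,\cP_p$ are down-closed and cover $\cP$, and any two of them intersect in $\cP_0$. Therefore the relative chain complex of $(\cP,\cP_1)$ is the direct sum of those of $(\cP_i,\cP_0)$ for $i\ge2$. By~\eqref{eq:relative}, $H_j(\cP,\cP_1)=0$ for $j\le e-1$. Since $\cP_1$ is $(e-1)$-acyclic, so is $\cP$.
\end{proof}

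\subsection{Two Fixed Points}

Let $G$ be a cyclic group of order $p$ with generator $g$, and let $\Lambda=\bF_p[G]$. Put
\[
\tau_j=g-1\quad\text{for odd }j,\qquad\qquad \tau_j=1+g+\dots+g^{p-1}\quad\text{for even }j.
\]
With $y=g-1$ we have $\Lambda=\bF_p[y]/(y^p)$, and the two elements above are $y$ and $y^{p-1}$. Hence $\tau_j\tau_{j+1}=0$, and in a free $\Lambda$-module the kernel of $\tau_j$ equals the image of $\tau_{j+1}$.

For an integer $D\ge1$, let $R$ be the complex of free $\Lambda$-modules with one generator $e_j$ in each degree $0\le j\le D$, where $\partial e_j=\tau_je_{j-1}$ for $j\ge1$. Suppose that $G$ acts on a poset $P$ by automorphisms. A \emph{probe} of $P$ is a $\Lambda$-linear chain map $\varphi:R\to C(P)$ that sends $e_0$ to an element of $P$. We write $\varphi\simeq\varphi'$ if $\varphi-\varphi'=\partial H+H\partial$ for some $\Lambda$-linear map $H$ that raises degrees by one. This is an equivalence relation, and it is preserved by composition with $G$-equivariant order-preserving maps. If $x\in P$ is fixed by $G$, then the \emph{constant probe} $\kappa_x$ sends $e_0$ to $x$ and all other generators to zero.

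\begin{lem}\label{lem:probe}
Let $G$ act on a finite poset $P$ by automorphisms.
\begin{enumerate}[(a)]
\item If $P$ is $(D-1)$-acyclic, then it has a probe.
\item If $P$ is $D$-acyclic, then any two probes of $P$ are equivalent.
\item Suppose that every chain in $P$ has at most $D+1$ elements, and that $G$ fixes exactly two elements $x,x'$ of $P$, which are incomparable. Then $\kappa_x\not\simeq\kappa_{x'}$.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), let $\varphi(e_0)$ be any element of $P$. For $j=1,\dots,D$, the chain $\tau_j\varphi(e_{j-1})$ is a reduced cycle. Indeed, its coefficients sum to zero if $j=1$, and its boundary is $\tau_j\tau_{j-1}\varphi(e_{j-2})=0$ if $j\ge2$. So it is the boundary of some chain, which we take as $\varphi(e_j)$.

For (b), define $H(e_0),\dots,H(e_D)$ in this order. The chain $\varphi(e_j)-\varphi'(e_j)-H(\partial e_j)$ is a reduced cycle of degree $j\le D$, and we let $H(e_j)$ be a chain with this boundary.

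For (c), write $C_j=C_j(P)$. A chain of elements that is mapped to itself by $g$ consists of fixed elements, and so has only one element. As $p$ is prime, it follows that $C_j$ is a free $\Lambda$-module for $j\ge1$. Suppose that $\kappa_x-\kappa_{x'}=\partial H+H\partial$, and put $h_{j+1}=H(e_j)\in C_{j+1}$. Then
\[
\partial h_1=x-x',\qquad\qquad \partial h_{j+1}=-\tau_jh_j\quad(1\le j\le D).
\]
We show by downward induction that $\partial h_j\in\tau_{j+1}\partial C_j$ for $j=D+1,\dots,1$. This holds for $j=D+1$, since $C_{D+1}=0$. Let $1\le j\le D$, and suppose that $\partial h_{j+1}=\tau_{j+2}\partial z=\tau_j\partial z$ with $z\in C_{j+1}$. Then $\tau_j(h_j+\partial z)=0$. By freeness, $h_j+\partial z=\tau_{j+1}z'$ for some $z'\in C_j$, and thus $\partial h_j=\tau_{j+1}\partial z'$.

Taking $j=1$, we get $x-x'\in\tau_2C_0$. However, $x$ is fixed, so its coefficient in any element of $\tau_2C_0$ is a multiple of $p$, that is, zero. This is a contradiction.
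\end{proof}

\subsection{Induction over the Prime Factors}

For a positive integer $a$, put
\[
N_a=a(k-1)+c(a-1).
\]
For $U\subseteq S$, let $Z_a^\gamma(U)$ be the set of all $\theta$ such that $U$ contains $a$ pairwise disjoint $(\theta,\gamma)$-good sets, and let $Z_a(U)=\bigcup_{\gamma\in[c]}Z_a^\gamma(U)$. These sets are closed, as they are finite unions of intersections of closed sets. They grow with $U$. Fix a number $M$ larger than all values of $|v|$; then $Z_a(U)\subseteq(-M,M)$.

An \emph{$a$-orientation} is a function $\eps_a(U,\theta)\in\{+,-\}$, defined whenever $U\subseteq S$, $|U|\ge N_a$ and $\theta\notin Z_a(U)$, with the following properties.
\begin{description}
\item[(O1)] If $\eps_a(U,\theta)$ is defined, $U'\subseteq U$ and $|U'|\ge N_a$, then $\eps_a(U',\theta)=\eps_a(U,\theta)$.
\item[(O2)] For each $U$, the function $\eps_a(U,\cdot)$ is locally constant on $\bR\setminus Z_a(U)$.
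\item[(O3)] For each $U$, we have $\eps_a(U,-M)=+$ and $\eps_a(U,M)=-$.
\end{description}
Informally, the sign tells whether the level $\theta$ is too low ($+$) or too high ($-$) for $a$ agents who share $U$.

\begin{cl}\label{cl:base}
There is a $1$-orientation.
\end{cl}
\begin{proof}
Let $|U|\ge N_1=k-1$ and $\theta\notin Z_1(U)$. No $(k-1)$-subset of $U$ has value $\theta$. Suppose that two such subsets differ by a single exchange and have values on opposite sides of $\theta$. Their union $X$ is then a $k$-set with $\theta\in J(X)$, so it is $(\theta,\gamma)$-good for some $\gamma$, a contradiction. Since any two $(k-1)$-subsets of $U$ are joined by a sequence of exchanges within $U$, all their values lie on the same side of $\theta$. Set $\eps_1(U,\theta)=+$ if they lie above $\theta$, and $\eps_1(U,\theta)=-$ otherwise. Properties (O1)--(O3) are immediate.
\end{proof}

\begin{cl}\label{cl:step}
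If there is an $a$-orientation and $p$ is a prime, then there is a $pa$-orientation.
\end{cl}
\begin{proof}
Let $\eps_a$ be an $a$-orientation. Put $b=pa$ and $D=c(p-1)$, and note that
\begin{equation}\label{eq:count}
N_b=pN_a+D.
\end{equation}

\medskip
\noindent\textbf{States.}
A \emph{state} is one of the signs $+,-$ or a non-empty subset of $[c]$. Order the states as follows: the two signs are incomparable, each sign lies below every subset, and the subsets are ordered by inclusion. We regard a sign as containing no color. For $W\subseteq S$ with $|W|\ge N_a$, define
\[
q_\theta(W)=
\begin{cases}
\{\gamma\in[c]:\theta\in Z_a^\gamma(W)\} & \text{if }\theta\in Z_a(W),\\
\eps_a(W,\theta) & \text{otherwise.}
\end{cases}
\]
Since the sets $Z_a^\gamma(W)$ grow with $W$ and (O1) holds, the map $q_\theta$ is order-preserving. Since they are closed and (O2) holds, for every $\theta_0$ we have
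\begin{equation}\label{eq:semi}
q_\theta(W)\le q_{\theta_0}(W)\qquad\text{for all $W$ and all $\theta$ sufficiently close to $\theta_0$.}
\end{equation}
Here we use that there are only finitely many sets $W$.

Let $\cQ$ be the poset of all $p$-tuples of states such that no color is contained in all $p$ coordinates. It is ordered coordinatewise, and $G$ acts on it by cyclic shifts. The total number of occurrences of colors in a tuple increases strictly along any chain of $\cQ$. This number is at most $c(p-1)=D$, so a chain has at most $D+1$ elements. The fixed elements are the constant tuples in $\cQ$, namely $(+,\dots,+)$ and $(-,\dots,-)$, and they are incomparable. Denote their constant probes by $\kappa_+$ and $\kappa_-$. By Lemma~\ref{lem:probe}(c),
\begin{equation}\label{eq:distinct}
\kappa_+\not\simeq\kappa_-.
\end{equation}

\medskip
\noindent\textbf{The new signs.}
For $U\subseteq S$ with $|U|\ge N_b$, let $\cP(U)=\cP(U;N_a,\dots,N_a)$, again with $G$ acting by cyclic shifts. By Lemma~\ref{lem:acyclic} and~\eqref{eq:count}, this poset is $(D-1)$-acyclic, and it is $D$-acyclic if $|U|>N_b$. Using Lemma~\ref{lem:probe}(a), fix a probe $\varphi_U$ of $\cP(U)$ for each such $U$.

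For $\theta\notin Z_b(U)$, define
\[
\Psi_\theta(U_1,\dots,U_p)=\bigl(q_\theta(U_1),\dots,q_\theta(U_p)\bigr).
\]
This tuple lies in $\cQ$. Otherwise some color $\gamma$ would occur in every coordinate, so each $U_i$ would contain $a$ disjoint $(\theta,\gamma)$-good sets, and $U$ would contain $pa=b$ of them. Thus $\Psi_\theta:\cP(U)\to\cQ$ is an equivariant order-preserving map, and $\Psi_\theta\varphi_U$ is a probe of $\cQ$. We set
\[
\eps_b(U,\theta)=
\begin{cases}
+ & \text{if }\Psi_\theta\varphi_U\simeq\kappa_+,\\
- & \text{otherwise.}
\end{cases}
\]

\medskip
\noindent\textbf{Verification.}
For (O1), let $U'\subsetneq U$ with $|U'|\ge N_b$, and let $\theta\notin Z_b(U)$. Then $\cP(U')\subseteq\cP(U)$, so both $\varphi_{U'}$ and $\varphi_U$ are probes of $\cP(U)$. As $|U|>N_b$, they are equivalent by Lemma~\ref{lem:probe}(b). The map $\Psi_\theta$ is given by the same formula on both posets, so $\Psi_\theta\varphi_{U'}\simeq\Psi_\theta\varphi_U$.

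For (O2), let $\theta_0\notin Z_b(U)$. If $\theta$ is close enough to $\theta_0$, then $\theta\notin Z_b(U)$, and $\Psi_\theta\le\Psi_{\theta_0}$ pointwise by~\eqref{eq:semi}. The prism operator~\eqref{eq:prism} gives $\Psi_\theta\varphi_U\simeq\Psi_{\theta_0}\varphi_U$.

For (O3), observe that $q_{-M}$ is identically $+$ and $q_M$ is identically $-$. Hence $\Psi_{-M}\varphi_U=\kappa_+$ and $\Psi_M\varphi_U=\kappa_-$. By~\eqref{eq:distinct}, these probes receive the signs $+$ and $-$, respectively.
\end{proof}

The field $\bF_p$ is used only inside the proof of Claim~\ref{cl:step}. Its conclusion does not refer to any coefficients, which is why different primes can follow one another.

\begin{proof}[Proof of Theorem~\ref{thm:kneser}]
Start from Claim~\ref{cl:base}, and apply Claim~\ref{cl:step} once for each prime factor of $n$, with multiplicity. This gives an $n$-orientation $\eps_n$. We have $|S|\ge N_n$. If $Z_n(S)$ were empty, then $\eps_n(S,\cdot)$ would be locally constant on all of $\bR$ by (O2), and hence constant. This contradicts (O3). Therefore $Z_n^\gamma(S)\ne\emptyset$ for some color $\gamma$, as required.
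\end{proof}

\section{EF1 Allocations with Few Unallocated Items}\label{sec:ef1}

\subsection{Existence}

We apply Theorem~\ref{thm:kneser} with two colors.

\begin{prop}\label{prop:core}
Let the utilities be identical, let $k\ge2$, and suppose that $m\ge n(k+1)-2$. Then there is a one-sided EF1 allocation in which $n-1$ bundles have size $k$ and the remaining bundle has size $k$ or $k-1$.
\end{prop}
\begin{proof}
Break ties by choosing an injective function $u':2^S\to\bR$ with $u'(\emptyset)=0$ such that $u(X)<u(Y)$ implies $u'(X)<u'(Y)$. Then every envy under $u$ is an envy under $u'$, and $u'(X)\le u'(Y)$ implies $u(X)\le u(Y)$. So an allocation that is \efp\ or \efm\ for $u'$ has the same property for $u$. We may therefore assume that $u$ is injective.

Let $c=2$, let $v$ be the restriction of $u$ to the $(k-1)$-sets, and for each $k$-set $X$ put
\[
J_1(X)=\{\theta\in J(X):\theta\le u(X)\},\qquad J_2(X)=\{\theta\in J(X):\theta\ge u(X)\}.
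\]
These sets are closed, and their union is $J(X)$. Every $(\theta,1)$-good set is rising at $\theta$, and every $(\theta,2)$-good set is falling at $\theta$.

Since $n(k-1)+2(n-1)=n(k+1)-2\le m$, Theorem~\ref{thm:kneser} gives $n$ pairwise disjoint sets that are good for the same level and color. By Lemma~\ref{lem:level}, they form a one-sided EF1 allocation. Those of size $k-1$ are non-empty and have utility exactly $\theta$. As $u$ is injective, there is at most one of them.
\end{proof}

\thmmain*
\begin{proof}
Choose $k\ge2$ with $n(k+1)-2\ge m$, and add dummy items until there are exactly $n(k+1)-2$ items. Extend the utility function by $u(X)=u(X\cap S)$. Proposition~\ref{prop:core} gives a one-sided EF1 allocation of at least $nk-1$ items. Thus the number of unallocated items, including dummies, is at most
\[
n(k+1)-2-(nk-1)=n-1.
\]
Now remove all dummies. The utilities of the bundles do not change. A deletion that ends an envy changes the utility of a bundle, so the deleted item is not a dummy, and the same deletion still works.
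\end{proof}

\cordeviate*
\begin{proof}
Apply Theorem~\ref{thm:main} with $n$ agents and the shared utility function. Give the exceptional agent her favorite among the $n$ bundles, and distribute the other bundles arbitrarily. She envies nobody, and the conditions of the other agents do not depend on who holds which bundle.
\end{proof}

\thmbalanced*
\begin{proof}
We distinguish three cases.

\smallskip
\noindent\textbf{Case 1.} $m\ge3n-2$.
Take the largest $k$ with $n(k+1)-2\le m$. Then $k\ge2$ and $m\le n(k+2)-3$. The allocation of Proposition~\ref{prop:core} is balanced, and it omits at most $n(k+2)-3-(nk-1)=2n-2$ items.

\smallskip
\noindent\textbf{Case 2.} $2n-1\le m\le3n-3$.
There are $n$ singletons of non-negative utility or $n$ singletons of non-positive utility. They are all rising at $0$ or all falling at $0$, respectively. Using them as the bundles omits at most $2n-3$ items.

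\smallskip
\noindent\textbf{Case 3.} $m\le2n-2$.
The empty allocation satisfies the statement.
\end{proof}

\begin{rem}\label{rem:balanced}
A linear number of omissions is necessary in Theorem~\ref{thm:balanced}, even without one-sidedness. Extend the example of Section~\ref{sec:intro} to $n$ items with an additive utility, where $\lfloor n/2\rfloor$ items have utility $+1$ and the others have utility $-1$. In a balanced allocation every bundle has at most one item. If items of both kinds are allocated, then EF1 fails. So at least $\lfloor n/2\rfloor$ items are unallocated.
\end{rem}

\subsection{A Nearly Matching Example}

\thmlower*
\begin{proof}
Let $m=n^2-2$ and $k=n-1$. Define
\[
f(j)=
\begin{cases}
-2j & \text{if }0\le j\le k,\\
-2k+1 & \text{if }j=k+1,\\
j & \text{if }j\ge k+2.
\end{cases}
\]
Let $u(X)=f(|X|)+\eta(X)$, where $\eta$ is an injective function with values in $[0,1/2)$ and $\eta(\emptyset)=0$. The values of $f$ are distinct integers. Hence $u$ is injective, and sets of different sizes are compared according to $f$. In particular, non-empty sets of size at most $k+1$ have negative utility, larger sets have positive utility, and $f(k)<f(k+1)<f(k-1)$. Let $\pi$ be a one-sided EF1 allocation.

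\medskip
\noindent\textbf{Case 1.} $\pi$ is \efm.

Suppose that some bundle has at least $k+2$ items. An agent with at most $k+1$ items would envy it, both before and after any deletion from her own bundle. So all bundles would have at least $k+2=n+1$ items, which is impossible as $m<n(n+1)$.

Thus every bundle has at most $k+1$ items. Any deletion from a bundle of size $k+1$ lowers its utility, so the owner of such a bundle must envy nobody. As $u$ is injective, there is at most one such bundle. At most $nk+1=n^2-n+1$ items are allocated, and at least $n-3$ remain.

\medskip
\noindent\textbf{Case 2.} $\pi$ is \efp.

Suppose first that some bundle is empty. Nobody can envy an empty bundle, because no item can be deleted from it. So every non-empty bundle has positive utility, and is therefore envied by the owner of the empty bundle. Some deletion must make its utility non-positive, so it has exactly $k+2=n+1$ items. Since $(n-1)(n+1)>m$, there are at most $n-2$ such bundles. At least $m-(n-2)(n+1)=n$ items remain.

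Suppose now that no bundle is empty. Any deletion from a bundle of size at most $k$ raises its utility, so such a bundle must have minimum utility in $\pi$. Hence there is at most one of them. There is at least one, since $n(k+1)=n^2>m$. Call it $X$. Then
\[
|X|\le m-(n-1)(k+1)=n-2=k-1,
\]
so $X$ has larger utility than every set of size $k+1$. As $X$ has minimum utility in $\pi$, all other bundles have at least $k+2$ items. They contain at least $(n-1)(n+1)>m$ items in total, a contradiction.
\end{proof}

\begin{rem}
This instance is not a counterexample to the question of~\cite{Ber20}. Take $n-2$ bundles of size $k+1$ and two bundles of size $k$. This allocation is complete. An agent with $k$ items can end any envy by a deletion from her own bundle. An agent with $k+1$ items can envy only a bundle of size $k+1$, and a deletion from that bundle ends the envy.
\end{rem}

\section{Complete Allocations of Few Items}\label{sec:few}

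When $m\le n$, we may use as many bundles as we like, and the level can be fixed at zero.

\thmfew*
\begin{proof}
Call a non-empty set \emph{high} if its utility is non-negative, and \emph{low} otherwise. An inclusionwise minimal high set is rising at $0$, and an inclusionwise minimal low set is falling at $0$. Let $A$ be the set of items that are high as singletons, and let $B=S\setminus A$.

Remove minimal low sets from $A$, one after another, until the remainder $A'$ has no low subset. Let $\mathcal{F}$ be the family of removed sets. Likewise, remove minimal high sets from $B$ until the remainder $B'$ has no high subset, and let $\mathcal{R}$ be the family of removed sets.

If $B'=\emptyset$, then $\mathcal{R}$ and the singletons of $A$ partition $S$ into sets that are rising at $0$. If $A'=\emptyset$, then $\mathcal{F}$ and the singletons of $B$ partition $S$ into sets that are falling at $0$. Otherwise $A'$ is high and $B'$ is low, and there are two cases.

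\smallskip
\noindent\textbf{Case 1.} $A'\cup B'$ is high.
Add the items of $A'$ to $B'$ one at a time, and let $X$ be the first high set obtained. It is rising at $0$. Then $X$, the members of $\mathcal{R}$, and the singletons of $A\setminus X$ partition $S$ into rising sets.

\smallskip
\noindent\textbf{Case 2.} $A'\cup B'$ is low.
Add the items of $B'$ to $A'$ one at a time, and let $X$ be the first low set obtained. Then $X$, the members of $\mathcal{F}$, and the singletons of $B\setminus X$ partition $S$ into falling sets.

\smallskip
In every case there are at most $m\le n$ parts. The remaining agents receive the empty set, which is both rising and falling at $0$. Lemma~\ref{lem:level} completes the proof.
\end{proof}

\section{Conclusions}\label{sec:conc}

We showed that any number of agents with a common, arbitrary utility function have an EF1 allocation of all but at most $n-1$ items. For one-sided EF1 and $n\ge4$, the worst-case number of unallocated items lies between $n-3$ and $n-1$. For balanced EF1 it is $\Theta(n)$.

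The complete version of the question of B\'erczi et al.~\cite{Ber20} remains open. By Theorem~\ref{thm:lower}, a positive answer has to combine deletions from envied bundles with deletions from envious agents' bundles in the same allocation. The first question below is a natural intermediate step. The second asks for an algorithmic version of our main theorem.

\begin{qu}
For arbitrary identical utilities, is there always an EF1 allocation with $o(n)$ unallocated items?
\end{qu}

\begin{qu}
Can an allocation as in Theorem~\ref{thm:main} be found with a number of value queries that is polynomial in $n$ and $m$?
\end{qu}

\end{document}
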